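\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mff}{\mathfrak{f}}
\newcommand{\mfr}{\mathfrak{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\sP}{\#\mathrm{P}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
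\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title{On the Complexity of Dimension Formulas in Weight One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that computing the dimension of the space $S_1(N,\chi)$ of cusp forms of weight one is $\sP$-hard, and that deciding whether this space is nonzero is $\NP$-hard, even when $N$ is a product of distinct small primes. Unless $\mathrm{P}=\NP$, the classical dimension formulas in weight $k\ge2$ therefore have no efficient analogue in weight one. Under randomized reductions we also prove $\NP$-hardness for the dimension on $\Gamma_1(N)$, for the existence of a tetrahedral form with given adjoint conductor, and for recognizing the discriminants of quartic fields.
\end{abstract}
\maketitle

\section{Introduction}

Cusp forms of weight $k\ge2$ are easy to count. The Riemann--Roch theorem and the trace formula both lead to closed expressions for $\dim S_k(\Gamma_1(N))$ and $\dim S_k(N,\chi)$; see Cohen and Oesterl\'e \cite{CO}. Each of these is a sum of a few products over the primes dividing $N$, and can be evaluated in polynomial time once $N$ has been factored.

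In weight one, both methods fail to produce such an expression, and finding a substitute is a long-standing problem, discussed for instance by Serre \cite{Serre} and Duke \cite{Duke}. The survey of Best et al.\ \cite{Best} records that neither a formula nor an efficient general method is known.

In this paper we show that, unless $\mathrm{P}=\NP$, the problem has a negative answer. The source of the difficulty can be seen in an example. Let $r_1,\dots,r_n$ be distinct primes congruent to $\pm1$ modulo $5$, and let $g_i$ be a root of $x^2-x-1$ modulo $r_i$. If the $\chi_i$ are characters modulo $r_i$ of order at least $6$ whose product is odd, then
\begin{equation}\label{eq:sample}
\dim S_1\Big(5r_1\cdots r_n,\ \leg{\cdot}{5}\chi_1\cdots\chi_n\Big)
=\frac12\,\#\Big\{s\in\{\pm1\}^n:\ \prod_{i}\chi_i(g_i)^{2s_i}=1\Big\}\;.
\end{equation}
The right-hand side counts the solutions of a partition problem whose data are supplied by the character.

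Levels and discriminants will always be given together with their prime factorizations, and a Dirichlet character by its values on generators. Our main result is the following.

\begin{theorem}\label{thm:main}
Under deterministic polynomial time reductions, computing $\dim S_1(N,\chi)$ is $\sP$-hard, and deciding whether $S_1(N,\chi)\ne0$ is $\NP$-hard. This remains true if $N$ is squarefree, $\chi$ is primitive, and the prime factors of $N$ are bounded by a fixed polynomial in $\log N$.
\end{theorem}

The theorem is unconditional. Combined with Toda's theorem \cite{Toda}, it has the following consequence.

\begin{corollary}\label{cor:main}
The dimension of $S_1(N,\chi)$ cannot be computed in polynomial time unless $\mathrm{P}=\NP$, nor in quantum polynomial time unless $\NP\subseteq\mathrm{BQP}$, nor in polynomial time with an oracle from the polynomial hierarchy unless that hierarchy collapses.
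\end{corollary}

One expects class numbers to appear in any formula in weight one, and these are not known to be computable in classical polynomial time. Under GRH, however, class numbers of fields of bounded degree are computable in quantum polynomial time \cite{Hallgren}. Assuming GRH and $\NP\not\subseteq\mathrm{BQP}$, the corollary thus also excludes formulas which can be evaluated efficiently from polynomially many such class numbers.

Since \eqref{eq:sample} depends delicately on the character, one might hope for a simplification after summing over all characters. The sum is hard too, for a different reason.

\begin{theorem}\label{thm:gamma1}
Computing $\dim S_1(\Gamma_1(N))$ is $\NP$-hard under zero-error randomized Turing reductions. The same is true of $\dim S_1^{\mathrm{new}}(\Gamma_1(N))$.
\end{theorem}

These two theorems are proved using dihedral forms. Our last result concerns tetrahedral forms, considered up to twist. The natural invariant of a twist class is the conductor of the three-dimensional adjoint representation.

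\begin{theorem}\label{thm:quartic}
Each of the following questions about an integer $D$ is $\NP$-hard under randomized reductions with one-sided error.
\begin{enumerate}
\item Is $D$ the adjoint conductor of a tetrahedral newform of weight one?
\item Is $D$ the discriminant of a quartic field?
\end{enumerate}
\end{theorem}

All of these are worst-case statements about integers with many prime factors. They say nothing about prime level.

\medskip

Weight one has been studied from several directions. Hiramatsu \cite{Hira} investigated the dimension by means of the Selberg trace formula, and upper bounds were proved by Duke \cite{Duke} and by Michel and Venkatesh \cite{MV}. Algorithms and tables are due to Schaeffer \cite{Schaeffer}, Buzzard and Lauder \cite{BL}, Best et al.\ \cite{Best}, and Child \cite{Child}, among others. These algorithms use linear algebra in higher weight, and so take time exponential in $\log N$. Two of our tools are standard in that literature: dihedral forms are counted by class field theory, and the remaining forms are excluded by a character of large order.

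As for hardness results, Bach and Charles \cite{BC} related the computation of Fourier coefficients of eigenforms to factoring. The idea of encoding a partition problem in a choice of one root of a quadratic polynomial modulo each of many primes goes back to Manders and Adleman \cite{MA}. We know of no earlier $\NP$-hardness result for dimensions of spaces of classical modular forms.

\medskip

The paper is arranged as follows. In Section \ref{sec:galois} we recall the relation with Galois representations, and give local conditions which force a newform to be dihedral. In Section \ref{sec:formula} we prove a version of \eqref{eq:sample} for more general real quadratic fields. In Section \ref{sec:special} we deduce Theorem \ref{thm:main}. Here we need small primes modulo which the fundamental unit avoids certain power residues, and we obtain them without GRH by letting the field vary.

Section \ref{sec:gamma1} contains the proof of Theorem \ref{thm:gamma1}. In that setting exponentially many quadratic fields contribute, and we choose the level so that the largest contribution detects the minimum distance of a binary code. Finally, in Section \ref{sec:quartic} we prove Theorem \ref{thm:quartic}, using a character sum from the work of Cohen and Thorne \cite{CT} on quartic fields with given cubic resolvent.

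\section{Galois Representations and Class Field Theory}\label{sec:galois}

\subsection{The Quadratic Resolvent}

Newforms of weight one, level $N$, and character $\chi$ are in bijection with isomorphism classes of odd irreducible representations
$$\rho:\Gal(\overline{\Q}/\Q)\longrightarrow\GL_2(\C)$$
of conductor $N_\rho=N$ and determinant $\chi$ \cite{DS,KW}. The projective image of $\rho$ is dihedral, $A_4$, $S_4$, or $A_5$. We only need to pass from $\rho$ to a newform in the dihedral and tetrahedral ($A_4$) cases, which are due to Hecke and to Langlands \cite{Langlands}.

We write $d_K$ and $h(K)$ for the discriminant and class number of a number field $K$, $\N$ for the absolute norm, and $\chi_K$ for the character of $K$ when $K$ is quadratic. The following facts may be found in \cite[\S7]{Serre}.

Suppose that the projective image of $\rho$ is dihedral of order at least $6$. Its rotation subgroup fixes a quadratic field $K$, which we call the \emph{quadratic resolvent} of $\rho$. This is the only quadratic field from which $\rho$ is induced. We have $\rho=\Ind\psi$ for exactly two Hecke characters $\psi$ of $K$ of finite order, and they are conjugate under $\Gal(K/\Q)$. Conversely, $\Ind\psi$ is irreducible when $\psi$ differs from its conjugate. It is odd exactly when $K$ is imaginary, or $K$ is real and $\psi$ is nontrivial at just one real place. If $\mff(\psi)$ is the finite conductor of $\psi$, then
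\begin{equation}\label{eq:ind}
N_\rho=|d_K|\,\N(\mff(\psi))\;,\qquad \det\rho=\chi_K\cdot\psi|_{\mathbb{A}_\Q^*}\;.
\end{equation}

\begin{lemma}\label{lem:extend}
Let $U_K=(K\otimes\mathbb{R})^*\times\prod_p(\Z_K\otimes\Z_p)^*$. A character $\eta$ of $U_K$ of finite order extends to a Hecke character if and only if it is trivial on $\Z_K^*$. In that case it has exactly $h(K)$ extensions, all of finite order.
\end{lemma}

\begin{proof}
The group $U_K/\Z_K^*$ is an open subgroup of index $h(K)$ in the idele class group.
\end{proof}

\subsection{Local Conditions}

\begin{lemma}\label{lem:local}
Let $\rho$ be irreducible of dimension two, and let $p$ be a prime.
\begin{enumerate}
\item Suppose that $v_p(N_\rho)=1$, and let $e$ be the order of the $p$-component of $\det\rho$. If $e\ge6$, the projective image is dihedral of order at least $12$. If $e\ge3$ and the projective image is dihedral, then $p$ splits in the quadratic resolvent.
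\item If $p\ge7$ and $v_p(N_\rho)=3$, the projective image is dihedral of order divisible by $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). The invariants of the inertia group form a line, which is stable under the decomposition group. The restriction of $\rho$ to the decomposition group is therefore a sum of two characters, one of them unramified. Hence the projective image of the decomposition group is abelian, and that of the inertia group is cyclic of order $e$. The first assertion follows because $A_4$, $S_4$, and $A_5$ have no element of order greater than $5$. The second follows because, in a dihedral group, the centralizer of an element of order at least $3$ is the rotation subgroup.

(2). It suffices to show that $p$ divides the order of the projective image. If it does not, the wild inertia group acts by a scalar character $\lambda$. This character is nontrivial, since otherwise $v_p(N_\rho)\le2$. As $p$ is odd, $\lambda$ and $\lambda^2$ have the same kernel. Each ramification group, including the inertia group, thus either acts trivially on both $\rho$ and $\det\rho$, or has no nonzero invariants on either. It follows that $v_p(N_\rho)$ is twice the conductor exponent of $\det\rho$, so is even, a contradiction.
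\end{proof}

\section{A Dimension Formula}\label{sec:formula}

Let $K$ be a real quadratic field of odd discriminant $d$, whose fundamental unit $\eps$ has norm $-1$. Let $r_1,\dots,r_n$ be distinct odd primes which split in $K$. For each $i$, let $g_i\in\F_{r_i}^*$ be the residue of $\eps$ at one of the two primes above $r_i$, and let $\chi_i$ be a Dirichlet character modulo $r_i$. We set
$$N=d\prod_i r_i\;,\qquad \chi=\chi_K\prod_i\chi_i\;,\qquad z_i=\chi_i(g_i)^2\;.$$

\begin{proposition}\label{prop:formula}
Assume that:
\begin{enumerate}
\item every $\chi_i$ has order at least $3$, one of them has order at least $6$, and $\prod_i\chi_i$ is odd;
\item $K$ is the only quadratic field of discriminant dividing $d$ in which all the $r_i$ split.
\end{enumerate}
Then
$$\dim S_1(N,\chi)=\frac{h(K)}{2}\,\#\Big\{s\in\{\pm1\}^n:\ \prod_i z_i^{s_i}=1\Big\}\;.$$
\end{proposition}

\begin{proof}
As $\chi$ is primitive, $S_1(N,\chi)$ has a basis of newforms of level $N$. Let $\rho$ correspond to one of them. By Lemma \ref{lem:local}(1) it is dihedral, and all the $r_i$ split in its quadratic resolvent. The discriminant of the resolvent divides $N$, hence divides $d$, so the resolvent is $K$. The dimension is therefore half the number of characters $\psi$ of $K$ for which $\Ind\psi$ is odd, of conductor $N$ and determinant $\chi$. Irreducibility is automatic, since such a $\psi$ differs from its conjugate at the real places.

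By \eqref{eq:ind}, and because a Dirichlet character is determined by its restriction to $\prod_p\Z_p^*$, these requirements amount to the following conditions on $\eta=\psi|_{U_K}$.
\begin{itemize}
\item At one real place $\eta$ is the sign character, and at the other it is trivial.
\item At one prime above each $r_i$ it is $\chi_i^{-1}$, and at the other it is trivial.
\item At all remaining primes it is trivial.
\end{itemize}
(The opposite normalization of the reciprocity map replaces each $\chi_i$ by its inverse, which does not change the final count.) There are $2^{n+1}$ such characters $\eta$, and all satisfy $\eta(-1)=-\prod_i\chi_i(-1)=1$.

The residues of $\eps$ at the two primes above $r_i$ are $g_i$ and $-g_i^{-1}$. We record the choice of prime by $s_i=1$ or $s_i=-1$ respectively. Since $\eps$ has opposite signs at the two real places, for a given $s$ the two choices of real place give the two values
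$$\eta(\eps)=\pm\prod_i\chi_i(g_i)^{-s_i}\;.$$
Exactly one of these is $1$ if $\prod_iz_i^{s_i}=1$, and neither is $1$ otherwise. Lemma \ref{lem:extend} completes the proof.
\end{proof}

For $K=\Q(\sqrt5)$ assumption (2) is automatic, and we obtain \eqref{eq:sample}.

\begin{example}
Take $K=\Q(\sqrt5)$, $(r_1,r_2)=(11,31)$, and $(g_1,g_2)=(8,13)$; both $g_i$ are primitive roots. Define characters by $\chi_1(8)=e^{2\pi i/10}$ and $\chi_2(13)=e^{2\pi ia/5}$. Then $\dim S_1(1705,\chi)$ is $1$ for $a=\pm2$, and $0$ for $a=\pm1$.
\end{example}

\section{Specialization to $K=\Q(\sqrt{t^2+4})$}\label{sec:special}

\subsection{Sparse Systems of Signs}

For an integer matrix $A$ with $n$ columns, we let $Z(A)$ be the number of $s\in\{\pm1\}^n$ with $As=0$. We call $A$ \emph{sparse} if it has at most $2n$ rows, its entries have absolute value at most $n$, and each column has one, two, or three nonzero entries.

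\begin{lemma}\label{lem:sparse}
For sparse $A$, computing $Z(A)$ is $\sP$-hard, and deciding whether $Z(A)>0$ is $\NP$-hard.
\end{lemma}

\begin{proof}
Let $T_1,\dots,T_a$ be nonempty subsets of $\{1,\dots,b\}$ with at most three elements each, where $b\ge2$. An \emph{exact cover} is a subfamily which partitions $\{1,\dots,b\}$. Deciding whether one exists is $\NP$-hard \cite{GJ}. Counting them includes counting the perfect matchings of a bipartite graph, and so is $\sP$-hard \cite{Valiant}.

Let $n_j$ be the number of $T_i$ containing $j$. Consider the equations
$$y_j-y_{j+1}=0\quad(1\le j<b)\;,\qquad \sum_{i:\,j\in T_i}x_i+(n_j-2)y_j=0\quad(1\le j\le b)$$
in $n=a+b$ unknowns $x_i,y_j\in\{\pm1\}$. Their matrix $A$ is sparse. After a global change of sign every $y_j$ is $1$, and the remaining equations then say that the $T_i$ with $x_i=1$ form an exact cover. Thus $Z(A)$ is twice the number of exact covers.
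\end{proof}

\subsection{Choice of the Field}

By Linnik's theorem, the least prime in a reduced residue class is bounded by a fixed power of the modulus. If we need several distinct primes in given classes, we prescribe in addition distinct nonzero residues modulo an auxiliary prime. Thus polynomially many distinct primes, in given reduced classes to polynomially bounded moduli, can be taken of polynomial size and found by direct search.

\begin{lemma}\label{lem:field}
Let each of $m_1,\dots,m_n$ be a product of at most three distinct primes, all at least $7$. In time polynomial in $n$ and $\max_i m_i$, one can find an odd integer $t>0$, distinct primes $r_1,\dots,r_n$, and elements $g_i\in\F_{r_i}^*$, such that:
\begin{enumerate}
\item $t$ and the $r_i$ are polynomially bounded, and $t^2+4$ is squarefree;
\item $r_i\equiv1\pmod{m_i}$ and $r_i\equiv3\pmod4$;
\item $t\equiv g_i-g_i^{-1}\pmod{r_i}$, and $g_i$ generates $\F_{r_i}^*$ modulo $m_i$th powers.
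\end{enumerate}
\end{lemma}

\begin{proof}
Put $k=128n$. Choose disjoint sets $P_1,\dots,P_n$, where $P_i$ consists of $k$ primes greater than $20$ satisfying the congruences in (2). All these primes may be taken below a polynomial bound $Y$.

For $r\in P_i$, let $G_r\subseteq\F_r$ be the set of values $g-g^{-1}$, where $g$ generates $\F_r^*$ modulo $m_i$th powers. There are at least $(6/7)^3(r-1)$ such $g$, and each value is taken at most twice. Hence $\delta_r=|G_r|/r$ is at least $1/4$.

We write $t=2v-1$ with $1\le v\le T$, where $T\ge kY^2$, and set $f_r(v)=\mathbf{1}_{G_r}(t)-\delta_r$. We have $|f_r|\le1$. For $r\ne r'$, the product $f_rf_{r'}$ has period $rr'$ and mean zero, by the Chinese remainder theorem. Therefore
$$\sum_{v\le T}\Big(\sum_{r\in P_i}f_r(v)\Big)^2\le kT+k^2Y^2\le2kT\;.$$
If $t$ lies in none of the $G_r$ with $r\in P_i$, the inner sum has absolute value at least $k/4$. For each $i$ this happens for at most $32T/k=T/(4n)$ values of $v$, and so at most $T/4$ values are excluded in total.

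If $p^2\mid t^2+4$, then $p\equiv1\pmod4$, $p\le2T$, and $v$ lies in one of two classes modulo $p^2$. Since $\sum_{j\ge1}(4j+1)^{-2}<1/12$, this excludes at most $T/6+2\pi(2T)$ values of $v$. That is less than $T/2$ once $T$ exceeds an absolute constant. A suitable $v$ therefore exists with $T$ polynomially bounded, and we find it, together with the $r_i$ and $g_i$, by exhaustive search.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $A=(a_{ji})$ be a sparse matrix with $n$ columns. Attach to its rows distinct primes $\ell_j\ge7$, of polynomial size, with $\ell_j>\sum_i|a_{ji}|$. Let $m_i$ be the product of the $\ell_j$ for which $a_{ji}\ne0$, and apply Lemma \ref{lem:field}.

Set $d=t^2+4$ and $K=\Q(\sqrt d)$. The discriminant of $K$ is $d$. The unit $\eps=(t+\sqrt d)/2$ has norm $-1$, and it is fundamental because $(t,1)$ is the least positive solution of $x^2-dy^2=\pm4$. Its minimal polynomial $x^2-tx-1$ has the roots $g_i$ and $-g_i^{-1}$ modulo $r_i$, and these are distinct since $r_i\equiv3\pmod4$. So $r_i$ splits in $K$, and $g_i$ is a residue of $\eps$.

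By Lemma \ref{lem:field}(3) there is a character $\chi_i$ modulo $r_i$, of order $m_i$, with
$$\chi_i(g_i)=\prod_j\exp\big(2\pi\sqrt{-1}\,a_{ji}/\ell_j\big)\;.$$
We multiply $\chi_1$ by the Legendre symbol modulo $r_1$. This makes $\prod_i\chi_i$ odd without changing $z_1=\chi_1(g_1)^2$. The relation $\prod_iz_i^{s_i}=1$ holds if and only if $\ell_j$ divides $(As)_j$ for every $j$. By the size of the $\ell_j$, this means that $As=0$.

It remains to secure assumption (2) of Proposition \ref{prop:formula}. There are at most $d$ quadratic fields $K'\ne K$ of discriminant dividing $d$. For each of them we choose two new primes $r\equiv1\pmod3$ which split in $K$ and are inert in $K'$. Since $3\nmid d$, these are compatible congruence conditions modulo $3d$, so the new primes can be taken of polynomial size. To each we attach a cubic character, whose associated number $z$ is a cube root of unity. If exactly one of the new primes has $z\ne1$, we discard it. Every $K'$ still has an inert prime.

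Let $c$ be the number of choices of signs, at the new primes, for which $\prod z^{\pm1}=1$. The factors different from $1$ can be grouped into pairs and triples, so $c\ge1$. We can compute $c$ by introducing the factors one at a time, keeping count of the three possible values of the product.

Now apply Proposition \ref{prop:formula} to the old and new primes together. As $3$ is coprime to all the $\ell_j$, the conditions on the two sets of signs are separate, and we obtain
$$\dim S_1(N,\chi)=\tfrac12\,h(K)\,c\,Z(A)\;.$$
Since $d$ is polynomially bounded, $h(K)$ can be computed in polynomial time. The level $N$ is squarefree, $\chi$ is primitive, and the prime factors of $N$ are bounded by a polynomial in $n\le\log N$. The theorem follows from Lemma \ref{lem:sparse}.\qed

\section{The Groups $\Gamma_1(N)$}\label{sec:gamma1}

\subsection{The Contribution of a Given Resolvent}

Write $D(N)=\dim S_1(\Gamma_1(N))$. By the theory of newforms,
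$$D(N)=\sum_{N_\rho\mid N}\ \prod_{p\mid N}\big(v_p(N)-v_p(N_\rho)+1\big)\;,$$
where $\rho$ runs over the odd irreducible representations of dimension two.

In this section we take $N=u^3M^2$, where $u\ge7$ is prime and $M$ is squarefree and coprime to $6u$. We let $\Delta$ denote either
$$D(u^3M^2)-2D(u^2M^2)+D(uM^2)\qquad\text{or}\qquad \dim S_1^{\mathrm{new}}(\Gamma_1(N))\;,$$
and refer to these as the \emph{full case} and the \emph{new case}. In the full case the terms with $v_u(N_\rho)\le2$ cancel, so $\Delta$ counts the $\rho$ with $u^3\mid N_\rho\mid N$, with weight $\prod_{p\mid M}(3-v_p(N_\rho))$. In both cases Lemma \ref{lem:local}(2) shows that every $\rho$ which is counted has a quadratic resolvent. We may thus write $\Delta=\sum_K\Delta_K$, where $\Delta_K\ge0$ and $K$ runs over the quadratic fields of discriminant dividing $uM$.

\begin{definition}
For $p\mid N$, we define $w_p(K)$ by the following table, according to the splitting of $p$ in $K$.

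\medskip
\centerline{
\begin{tabular}{|c||c|c|c|}
\hline
 & split & inert & ramified\\
\hline\hline
$p=u$ & $4(u-1)^3$ & $0$ & $(u-1)^2$\\
\hline
$p\mid M$, full case & $3p^2-4p+1$ & $p^2+1$ & $p$\\
\hline
$p\mid M$, new case & $3p^2-8p+6$ & $p^2-2$ & $p-2$\\
\hline
\end{tabular}}
\medskip
\end{definition}

\begin{proposition}\label{prop:resolvent}
We have $\Delta_K\le h(K)\prod_{p\mid N}w_p(K)$. If $K$ is imaginary and $u$ splits in $K$, then
$$\Delta_K=\frac{h(K)}4\prod_{p\mid N}w_p(K)\;.$$
\end{proposition}

\begin{proof}
The unit group of a local field with $q$ residue classes has one character of conductor exponent $0$, $q-2$ of exponent $1$, and $q^{a-2}(q-1)^2$ of exponent $a\ge2$. Together with \eqref{eq:ind}, this shows that $w_p(K)$ is the weighted number of possible restrictions of $\psi$ to $(\Z_K\otimes\Z_p)^*$. For instance, if $u$ splits, the exponents at the two primes above it have sum $3$, and the count is
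$$2u(u-1)^2+2(u-2)(u-1)^2=4(u-1)^3\;.$$
If $p\mid M$ splits, then in the full case the count is $3+2\cdot2(p-2)+2(p-1)^2+(p-2)^2$. The other entries are obtained in the same way.

There are at most two possibilities for $\psi$ at infinity, and each $\rho$ comes from two characters $\psi$. The inequality now follows from Lemma \ref{lem:extend}.

Suppose that $K$ is imaginary and that $u$ splits. Since $N$ is coprime to $6$, the only units are $\pm1$. The exponents of $\eta=\psi|_{U_K}$ at the two primes above $u$ are different, so $\Ind\psi$ is always irreducible. One of these exponents is at least $2$. Multiplying that component by a fixed odd character of conductor $u$ preserves the conductor and changes the sign of $\eta(-1)$. So exactly half of the $\eta$, counted with their weights, are trivial on $\Z_K^*$, and Lemma \ref{lem:extend} gives the equality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gamma1}}

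Let $A=(a_{ij})$ be an $n\times m$ matrix over $\F_2$, and let $0\le w\le m$. We call a nonzero $x\in\F_2^n$ \emph{short} if $xA$ has at most $w$ nonzero coordinates. Vardy \cite{Vardy} proved that deciding whether a short vector exists is $\NP$-hard. By trying each index $i_0\le n$ in turn, it suffices to distinguish between the following two situations:
\begin{itemize}
\item[(a)] there is a short vector with $x_{i_0}=1$;
\item[(b)] there is no short vector.
\end{itemize}

Choose distinct primes $q_1,\dots,q_n\ge5$ of polynomial size, with $q_{i_0}\equiv3\pmod4$ and all the others $\equiv1\pmod4$. Let $Q$ be their product. Fix an integer $C$ such that $h(K)\le C|d_K|^{2/3}$ for all quadratic fields $K$. Put $G=C6^nQ^3$, let $R$ be the least integer with $3^R>32G$, and set
$$X=\big(2(Rm+1)3^{Rm+R}\big)^3\;.$$
Both $R$ and $\log X$ are polynomially bounded. Choose distinct primes $u$ and $r_{j,k}$, for $j\le m$ and $k\le R$, all greater than $X$, such that for every $i$
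\begin{equation}\label{eq:symbols}
\leg{u}{q_i}=1\;,\qquad \leg{r_{j,k}}{q_i}=(-1)^{a_{ij}}\;.
\end{equation}
We call these the \emph{large} primes, and explain at the end how to find them. Set
$$M=Q\prod_{j,k}r_{j,k}\;,\qquad B=4(u-1)^3\prod_{j,k}r_{j,k}^2\;.$$
We claim that $\Delta\ge\frac18B\,3^{R(m-w)}$ in situation (a), while $\Delta<\frac18B\,3^{R(m-w)}$ in situation (b).

For $x\ne0$, let $K_x$ be the quadratic field whose ramified primes are the $q_i$ with $x_i=1$. It is imaginary if and only if $x_{i_0}=1$. By \eqref{eq:symbols}, the prime $u$ splits in $K_x$, and $r_{j,k}$ splits if and only if $(xA)_j=0$.

From the table, $1\le w_{q_i}(K)\le3q_i^2$ for every $K$. If $r=r_{j,k}$ is split or inert in $K$, then $w_r(K)$ equals $3r^2$ or $r^2$ respectively, multiplied by a factor between $1-3/r$ and $1+1/r$. Since $X\ge6Rm$, any product of these factors lies between $1/2$ and $2$.

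In situation (a), let $x$ be short with $x_{i_0}=1$. At least $R(m-w)$ of the $r_{j,k}$ split in $K_x$, and Proposition \ref{prop:resolvent} gives $\Delta\ge\Delta_{K_x}\ge\frac18B\,3^{R(m-w)}$.

In situation (b), at most $R(m-w-1)$ of the $r_{j,k}$ split in any $K_x$. These fields therefore contribute at most
$$2^n\cdot CQ^{2/3}\cdot3^nQ^2\cdot2B\,3^{R(m-w-1)}\le2GB\,3^{R(m-w-1)}\;.$$
Every other field $K$ is ramified at a nonempty set of large primes. If $p$ is one of them, then $p^{2/3}w_p(K)$ is at most $X^{-1/3}$ times the factor of $B$ belonging to $p$. For each such set there are $2^n$ fields, so the total contribution of the other fields is at most
$$2GB\,3^{Rm}\Big((1+X^{-1/3})^{Rm+1}-1\Big)\le2GB\,3^{Rm}\cdot\frac{2(Rm+1)}{X^{1/3}}=2GB\,3^{-R}\;.$$
As $w\le m$, we obtain $\Delta\le4GB\,3^{R(m-w-1)}<\frac18B\,3^{R(m-w)}$, which proves the claim. One value of $\dim S_1^{\mathrm{new}}$, or three values of $D$, thus distinguish (a) from (b).

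\smallskip

Finally we must find the large primes. Condition \eqref{eq:symbols} is met by placing each of them in a suitable reduced class modulo $Q$. Page's theorem \cite[Chapter 20]{Dav} gives an absolute constant $c>0$ and, for each $y$, an integer $q_0(y)>1$ such that
\begin{equation}\label{eq:page}
\pi(y;Q,a)=\frac{\mathrm{Li}(y)}{\varphi(Q)}+O\big(ye^{-c\sqrt{\log y}}\big)
\end{equation}
whenever $(a,Q)=1$, $Q\le e^{\sqrt{\log y}}$, and $q_0(y)\nmid Q$.

To deal with $q_0(y)$, we set up the construction twice, with disjoint sets of primes $q_i$. We use the same $y$ for both, with $\log y$ a sufficiently large polynomial in $n$ and $m$. Then, for both values of $Q$, the error term in \eqref{eq:page} and the quantity $X+Rm$ are each less than a quarter of the main term. The two values of $Q$ are coprime, so \eqref{eq:page} holds for at least one of them. For that one, a random integer at most $y$ in the required class is a prime greater than $X$, different from those already chosen, with probability $\gg1/\log y$.

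We run the two searches alternately, testing primality deterministically \cite{AKS}, and keep the construction which is completed first. The expected running time is polynomial, and the answer is always correct.\qed

\section{Tetrahedral Forms and Quartic Discriminants}\label{sec:quartic}

If $\rho$ is tetrahedral, its adjoint is the three-dimensional irreducible representation of $A_4$, whose conductor is the discriminant of the corresponding quartic field. Conversely, a totally complex $A_4$-quartic field defines a projective representation. This lifts to an odd linear one by Tate's theorem \cite[\S6]{Serre}, and so comes from a tetrahedral newform. Since $3$-colorability of graphs is $\NP$-hard \cite{GJ}, Theorem \ref{thm:quartic} is a consequence of the following.

\begin{proposition}\label{prop:coloring}
Given a graph, one can construct in expected polynomial time a random factored integer $D$ with these properties. If the graph is not $3$-colorable, no quartic field has discriminant $D$. If it is $3$-colorable, then with probability at least $4/5$ some totally complex $A_4$-quartic field has discriminant $D$.
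\end{proposition}

\subsection{Quartic Fields with Given Resolvent}

Let $k$ be a cyclic cubic field. We write $V(k)$ for its ray class group modulo $4\infty$, taken modulo squares, where $\infty$ is the product of the real places. The usual bound for the class number gives $|V(k)|\le c_1d_k$ with $c_1$ absolute. Let $\mathcal{E}(k)$ be the set of Galois $A_4$-extensions $E/\Q$ containing $k$ such that the conductor of $E/k$ divides $4\infty$. Each is determined by any one of its quadratic characters over $k$, so $|\mathcal{E}(k)|\le|V(k)|$.

The character sum in the next proof is a simple case of the one evaluated in \cite{CT}, which builds on work of Cohen, Diaz y Diaz, and Olivier.

\begin{lemma}\label{lem:exist}
Let $\calR$ be a nonempty finite set of odd primes which split in $k$, and let $3^\nu>|V(k)|$. Assume that for each $E\in\mathcal{E}(k)$, at least $\nu$ primes of $\calR$ are not totally split in $E$. Then there is a totally complex $A_4$-quartic field of discriminant $d_k\prod_{r\in\calR}r^2$.
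\end{lemma}

\begin{proof}
Let $\sigma$ generate $\Gal(k/\Q)$. For $i=1,2,3$, let $\gamma_i\in V(k)$ be the class of a principal ideal $(\beta)$, where $\beta\equiv1\pmod{{}^*4}$ is negative at the $i$th real place only. These three classes are permuted cyclically by $\sigma$.

Choose a prime $\mfr$ above each $r\in\calR$, and put $\mfa=\prod_r\sigma(\mfr)\sigma^2(\mfr)$. Suppose that the class of $\mfa$ is $\gamma_2\gamma_3$. Then $\mfa\mfb^2=(\alpha)$ for some ideal $\mfb$ and some $\alpha\equiv1\pmod{{}^*4}$ with signs $(+,-,-)$. The norm of $\alpha$ is a square, and $k(\sqrt\alpha)/k$ has relative discriminant $\mfa$. By \cite[Theorem 2.2]{CT}, the Galois closure of $k(\sqrt\alpha)$ has group $A_4$, and its quartic subfields have discriminant $d_k\N(\mfa)=d_k\prod r^2$. They are totally complex because $\alpha$ is not totally positive.

It remains to show that such a choice exists. For a character $\psi$ of $V(k)$, define $\psi'(v)=\psi(\sigma(v)\sigma^2(v))$. By orthogonality, the number of suitable choices is
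$$\frac1{|V(k)|}\sum_\psi\psi'(\gamma_1)\prod_{r\in\calR}\ \sum_{\mfr\mid r}\psi'(\mfr)\;.$$
Each $\psi$ with $\psi'$ trivial contributes $3^{|\calR|}$ to the sum. Suppose that $\psi'$ is nontrivial. The product of its three conjugates is trivial, so they cut out a field $E\in\mathcal{E}(k)$. The inner sum is $3$ if $r$ is totally split in $E$, and $-1$ otherwise. Such a $\psi$ thus contributes at most $3^{|\calR|-\nu}$ in absolute value. Since $3^\nu>|V(k)|$, the total is positive.
\end{proof}

\subsection{Primes with Given Cubic Characters}

For each prime $p\equiv1\pmod3$, fix a surjective homomorphism $\lambda_p:(\Z/p\Z)^*\to\F_3$, and define $\lambda_3$ likewise on $(\Z/9\Z)^*$. Let $P$ be a finite set consisting of $3$ and of primes $p\equiv1\pmod3$. We set
$$F=3\prod_{p\in P}p\;,\qquad \lambda_P=(\lambda_p)_{p\in P}\;.$$
For $0\ne z\in\F_3^P$, let $k_z$ be the cyclic cubic field with character $\sum_pz_p\lambda_p$. It is ramified exactly at the $p$ with $z_p\ne0$, and every cyclic cubic field unramified outside $P$ is of this form. We put $k_0=\Q$.

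\begin{lemma}\label{lem:sample}
There is an absolute constant $c_2$ with the following property. Let $y$ be a multiple of $F$ with $\log y\ge c_2(\log F)^2$, let $\kappa\in\{1,2\}$, and let $b\in\F_3^P$. Let $\calP$ be the set of primes $r\le y$ with $r\nmid2F$, $r\equiv\kappa\pmod3$, and $\lambda_P(r)=b$.
\begin{enumerate}
\item We have $|\calP|\ge y/(4\cdot3^{|P|}\log y)$, and a uniformly random element of $\calP$ can be drawn in expected time polynomial in $\log y$.
\item If $z\ne0$, $z\cdot b=0$, and $E\in\mathcal{E}(k_z)$, then at most half of the primes of $\calP$ are totally split in $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be either $\Q$ or a field as in (2). For $z'\in\F_3^P$, put $\Omega=Ek_{z'}(\sqrt{-3})$. This is a Galois extension of $\Q$ of degree at most $72$, with $\log|d_\Omega|\ll\log F$. In the stated range of $y$, the theorem of Lagarias and Odlyzko \cite{LO} gives the Chebotarev asymptotic for $\Omega$ with error $O(ye^{-c\sqrt{\log y}})$, apart from the term coming from a possible simple real zero of $\zeta_\Omega$ near $1$. By Stark \cite[Theorem 3]{Stark}, such a zero belongs to a subfield of degree at most $2$. The only quadratic subfield of $\Omega$ is $\Q(\sqrt{-3})$, whose zeta function has no zero in $(0,1)$, so this term does not occur.

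Let $\omega$ be a primitive cube root of unity, and sum $\omega^{z'\cdot\lambda_P(r)}$ over the primes $r\le y$, $r\nmid2F$, with $r\equiv\kappa\pmod3$ which are totally split in $E$. Up to the error above, the result is $\mathrm{Li}(y)/(2[E:\Q])$ if $k_{z'}\subseteq E$, and $0$ otherwise. The inclusion holds only for $z'=0$ when $E=\Q$, and for the three multiples of $z$ in the other case.

Now multiply by $\omega^{-z'\cdot b}$ and average over $z'$. Up to the same error, $\calP$ has $\mathrm{Li}(y)/(2\cdot3^{|P|})$ elements, of which $\mathrm{Li}(y)/(8\cdot3^{|P|})$ are totally split in the field of (2). Since $3^{|P|}\le F$, both estimates follow when $c_2$ is large.

To draw from $\calP$, use the Chinese remainder theorem to pick a uniformly random integer in $[1,y]$ satisfying the congruence conditions modulo $F$, and repeat until it is an odd prime. There are at most $y/3^{|P|}$ such integers, so each trial succeeds with probability at least $1/(4\log y)$.
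\end{proof}

\subsection{Proof of Proposition \ref{prop:coloring}}

Orient the $n$ edges of the graph. Let $W\subseteq\F_3^n$ be the space of vectors obtained by taking the differences, along the edges, of a function from the vertices to $\F_3$. The graph is $3$-colorable if and only if $W$ contains a vector with no zero coordinate.

Let $p_1,p_1',\dots,p_n,p_n'$ be the first $2n$ primes congruent to $1$ modulo $3$, and let $P_0$ consist of these and of $3$. Using Lemma \ref{lem:sample}, draw primes $q_1,\dots,q_n\equiv1\pmod3$ such that $\lambda_{P_0}(q_i)$ is $1$ at $p_i$ and $p_i'$, and $0$ elsewhere. These primes are necessarily distinct. Let $P=P_0\cup\{q_1,\dots,q_n\}$, with $F$ as above, and let $H$ be the space of $z\in\F_3^P$ such that
\begin{equation}\label{eq:code}
(z_{q_1},\dots,z_{q_n})\in W\;,\qquad \sum_{p\in P,\ p\ne q_i}z_p\lambda_p(q_i)=z_3\quad(1\le i\le n)\;.
\end{equation}

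Let $J$ be the least integer with $J\ge|P|$ and $e^{J/8}\ge10c_1F^2$. Let $b_1,\dots,b_J$ be a basis of $H^\perp$ followed by zero vectors. Using Lemma \ref{lem:sample} again, draw independent primes $r_j\equiv2\pmod3$ with $\lambda_P(r_j)=b_j$. We take $y$ large enough, with $\log y$ still polynomially bounded, that the $r_j$ are distinct with probability at least $9/10$. With $\calR=\{r_1,\dots,r_J\}$, we set
$$D=F^2\prod_{r\in\calR}r^2\;.$$

{\bf Suppose first that a quartic field $L$ has discriminant $D$.} Since $D$ is a square, the Galois group is contained in $A_4$. Since $v_3(D)=4$, the prime $3$ is wildly ramified. So the group is $A_4$, and $3$ ramifies in the cubic resolvent $k$. The primes $r_j\equiv2\pmod3$ cannot ramify in a cyclic cubic field, and hence $k=k_z$ for some $z\in\F_3^P$ with $z_3\ne0$.

If an odd prime ramifies in $L$ but not in $k$, its inertia group is a nontrivial subgroup of the Klein group $V_4\subset A_4$, and is cyclic because the ramification is tame. Its normalizer is $V_4$, so the prime splits in $k$. Applying this to the $r_j$ gives $z\cdot b_j=0$ for all $j$, that is, $z\in H$. If some $z_{q_i}$ were zero, then $q_i$ would also split in $k$, contradicting \eqref{eq:code} since $z_3\ne0$. Thus $(z_{q_i})_i$ is a vector of $W$ with no zero coordinate, and the graph is $3$-colorable.

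\smallskip

{\bf Suppose now that the graph is $3$-colorable.} Choose $(z_{q_i})_i\in W$ with no zero coordinate, and set $z_3=1$. The $i$th equation of \eqref{eq:code} then prescribes $z_{p_i}+z_{p_i'}$. Every element of $\F_3$ is a sum of two nonzero elements, so we obtain $z\in H$ with no zero coordinate. The field $k=k_z$ has discriminant $F^2$. It does not depend on the $r_j$, and they all split in it.

Fix $E\in\mathcal{E}(k)$. By Lemma \ref{lem:sample}(2), the $r_j$ fail to be totally split in $E$ independently, each with probability at least $1/2$. By Hoeffding's inequality, the probability that fewer than $J/4$ of them fail is at most $e^{-J/8}$. There are at most $c_1F^2$ fields $E$, so the probability that this happens for some $E$ is at most $1/10$.

Hence, with probability at least $4/5$, the $r_j$ are distinct and the hypothesis of Lemma \ref{lem:exist} holds with $\nu=J/4$; note that $3^{J/4}>e^{J/8}>|V(k)|$. That lemma gives a totally complex $A_4$-quartic field of discriminant $D$.\qed

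\end{document}
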